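\documentclass{elsarticle}

\usepackage{hyperref}
\usepackage{mathtools,amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newdefinition{rmk}{Remark}

\newcommand{\norm}[1]{\Vert #1 \Vert}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Elementary proofs of boundedness and blow-up in a repulsive chemotaxis-consumption system in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns radial solutions of the system
\begin{align*}
\partial_t u &= \nabla \cdot (D(u) \nabla u) + \nabla \cdot (u \nabla v), \\
0 &= \Delta v - uv,
\end{align*}
in a ball of \(\mathbb{R}^n\), \(n\ge3\), with zero flux for \(u\) and \(v=M>0\) on the boundary. For \(D(\xi)\) modeled on \((1+\xi)^{m-1}\), Ahn, Kang and Kim proved global boundedness if \(m>1\), if \(m=1\) and \(M<2/(n-2)\), or if \(0<m<1\) and \(M\) is small. They also proved blow-up if \(0<m<2/n\) and \(M\) is large. We give short proofs of all these results. The three boundedness statements follow from one inequality for the maximum of \(u\), obtained by applying the second derivative test to the mass contained in an annulus. No \(L^p\)-estimate, embedding theorem or iteration is needed. Blow-up follows from a direct moment estimate, with a threshold for \(M\) that depends on the initial function only through its mass.
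\end{abstract}

\end{frontmatter}

\section{Introduction}
Chemotaxis-consumption systems describe organisms that respond to the gradient of a substance which they deplete. When the substance attracts them, there is an extensive theory of global solvability, surveyed in \cite{LW}. When it repels them, the organisms move toward the places where they have already consumed it, and this feedback can create singularities.

For parabolic-elliptic systems with the signal prescribed on the boundary, such singularities were found by Wang-Winkler \cite{WW} in the case of logarithmic sensitivity. For constant sensitivity in a disk, Ahn-Winkler \cite{AW} showed that radial solutions are bounded if the diffusivity has a positive lower bound, and can blow up if it decays algebraically. Dimensions \(n\ge3\) were treated by Ahn-Kang-Kim \cite{AKK}. Subsequent work addresses variants of the model, such as nonlinear sensitivities \cite{ZL}, Robin conditions with fluid coupling \cite{KA}, and attraction in place of repulsion \cite{W}. We are not aware of another proof of the theorems in \cite{AKK}.

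Our purpose is to prove those theorems by elementary calculus. They concern the problem
\begin{equation}\label{main}
\begin{cases}
\partial_t u = \nabla\cdot(D(u)\nabla u) + \nabla\cdot(u\nabla v),&x\in\Omega,\,t>0,\\
0= \Delta v -uv,&x\in\Omega,\,t>0,\\
\nu\cdot(D(u)\nabla u+ u\nabla v)=0,\quad v=M,&x\in \partial\Omega,\,t>0,\\
u(x,0)=u_0(x),&x\in\Omega,
\end{cases}
\end{equation}
where, throughout, \(\Omega=B_R\subset\mathbb{R}^n\), \(n\ge3\), \(R>0\) and \(M>0\). The standing hypotheses are
\begin{equation}\label{assume_D}
D\in C^2([0,\infty)),\qquad D>0\ \text{ on }[0,\infty),
\end{equation}
and
\begin{equation}\label{assume_initial}
u_0\in W^{1,\infty}(\Omega)\ \text{ is radial and nonnegative},\qquad u_0\not\equiv0.
\end{equation}

The only result we take from the literature is the standard local theory, which defines the solution and its life span. We state it as in \cite[Proposition 1]{AKK}; see also \cite{AW,CW,WW}.

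\begin{proposition}\label{prop_local}
Assume \eqref{assume_D} and \eqref{assume_initial}. Then \eqref{main} has a unique classical solution on a maximal time interval \((0,T_{max})\), \(T_{max}\in(0,\infty]\), such that
\begin{equation*}
\begin{cases}
u\in \bigcup_{q>n}C([0,T_{max});W^{1,q}(\Omega))\cap C^{2,1}(\overline\Omega\times(0,T_{max})),\\
v\in C^{2,0}(\overline\Omega\times(0,T_{max})).
\end{cases}
\end{equation*}
Both components are radial and positive in \(\overline\Omega\times(0,T_{max})\). If \(T_{max}\) is finite, then \(\norm{u(\cdot,t)}_{L^\infty(\Omega)}\to\infty\) as \(t\to T_{max}\).
\end{proposition}

The first theorem gives boundedness for arbitrary initial data. Its last assertion is \cite[Theorem 1]{AKK}.

\begin{thm}\label{thm1}
Assume \eqref{assume_D}, \eqref{assume_initial} and
\begin{equation}\label{assume_D1}
\liminf_{\xi\to\infty}D(\xi)>\frac{(n-2)M}{2}.
\end{equation}
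Then \(T_{max}=\infty\) and \(\sup_{t\ge0}\norm{u(\cdot,t)}_{L^\infty(\Omega)}<\infty\). In particular, this conclusion holds if \(D(\xi)\ge k_D(1+\xi)^{m-1}\) for all \(\xi>0\), where \(k_D>0\) and either
\[
m>1,\qquad\text{or}\qquad m=1\ \text{ and }\ M<\frac{2}{n-2}k_D.
\]
\end{thm}

If \(M\) is small, the behavior of \(D\) at infinity plays no role. The choice \(D(\xi)=(1+\xi)^{m-1}\), \(0<m<1\), in the next statement gives \cite[Theorem 2]{AKK}.

\begin{thm}\label{thm2}
Assume \eqref{assume_D} and \eqref{assume_initial}. There is \(M_*>0\), depending only on \(n\), \(R\), \(D\) and \(\norm{u_0}_{L^\infty(\Omega)}\), such that for every \(M\in(0,M_*]\) we have \(T_{max}=\infty\) and
\[
\sup_{t\ge0}\norm{u(\cdot,t)}_{L^\infty(\Omega)}\le2\norm{u_0}_{L^\infty(\Omega)}.
\]
\end{thm}

The last statement is \cite[Theorem 3]{AKK}, with the addition that the threshold does not depend on how the initial mass is distributed.

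\begin{thm}\label{thm3}
Assume \eqref{assume_D}, \eqref{assume_initial} and
\begin{equation}\label{assume_D3}
D(\xi)\le K_D(1+\xi)^{m-1}\quad\text{for all }\xi>0,
\end{equation}
where \(K_D>0\) and \(0<m<\frac2n\). There is \(M^*>0\), depending only on \(n\), \(R\), \(m\), \(K_D\) and \(\int_\Omega u_0\), such that for every \(M\ge M^*\),
\[
\norm{u(\cdot,t)}_{L^\infty(\Omega)}\to\infty\quad\text{as }t\to T_{max}.
\]
If \(n=3\), then moreover \(T_{max}<\infty\).
\end{thm}

\textbf{Plan of the paper}\quad
In \cite{AKK}, the cases \(m>1\), \(m=1\) and \(m<1\) require three separate \(L^p\)-estimates, based on the Sobolev, Gagliardo-Nirenberg and Hardy inequalities. The last two are prepared by comparison arguments for the mass in a ball, and all three are followed by elliptic regularity and a Moser-type iteration. In Section~\ref{sec2} we replace this whole scheme by one comparison argument for the mass in an \emph{annulus} (Lemma~\ref{lem_annulus}). Since annuli can be arbitrarily thin, it bounds \(u\) pointwise. Together with an estimate for \(\nabla v\) (Lemma~\ref{lem_grad}, a variant of \cite[Lemma 2]{AKK}), it gives a closed inequality for the maximum of \(u\) (Lemma~\ref{lem_max}). Theorem~\ref{thm1} follows by evaluating an integral, and so does Theorem~\ref{thm2} in Section~\ref{sec3}.

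The comparison of masses in balls goes back, in chemotaxis, to J\"ager-Luckhaus \cite{JL}. It is usually followed by a separate step to reach \(L^\infty\), for instance the Bernstein-type argument in \cite{FLW}. Our use of two radii is an instance of Kruzhkov's method of doubling the space variable to obtain Lipschitz bounds \cite{K} (see also \cite{AC}), applied here to the mass as a function of the volume. The idea of comparing a set with the ball of equal volume is familiar from symmetrization \cite{DN}.

In Section~\ref{sec4} we use the moment functional of \cite{AKK}, which follows \cite{AW,WW}, and we estimate its diffusive part as is done there. The idea of controlling the oscillation of \(v\) by the chemotactic part also comes from \cite{AKK}. The simplification is that the chemotactic part controls \(v(0,t)\) as well, so that it is always at least a fixed multiple of \(M\) (Lemma~\ref{lem_drift}). This removes the need for the lower bound on \(\nabla\ln v\) from \cite[Lemma 3.1]{WW} and for the continuity argument in time.

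We write \(\norm{\cdot}_\infty\) for the norm of \(L^\infty(\Omega)\). The constants \(C_1,C_2,\dots\) are positive and independent of time.

\section{Global boundedness for nondecaying diffusion}\label{sec2}
From now on, \((u,v)\) is the solution from Proposition~\ref{prop_local}, regarded as a function of \(s=|x|\) and \(t\). We set
\[
L:=\int_0^R \sigma^{n-1}u_0(\sigma)\,d\sigma,\qquad
U(s,t):=\int_0^s\sigma^{n-1}u(\sigma,t)\,d\sigma,
\]
and \(V(s,t):=s^{n-1}\partial_sv(s,t)\). Integrating the two equations of \eqref{main} over \(B_s\) gives
\begin{align}
\partial_tU&=s^{n-1}D(u)\partial_su+uV,\label{eqn_U}\\
V(s,t)&=\int_0^s\sigma^{n-1}u(\sigma,t)v(\sigma,t)\,d\sigma\label{eqn_V}
\end{align}
in \([0,R]\times(0,T_{max})\). By the no-flux condition, \(\partial_tU\) vanishes at \(s=R\) as well as at \(s=0\), so \(U(R,t)=L\). By \eqref{eqn_V}, \(V\) is nonnegative and nondecreasing in \(s\). Hence \(v\) is nondecreasing in \(s\), and
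\begin{equation}\label{basic}
0<v(0,t)\le v(s,t)\le M,\qquad Lv(0,t)\le V(R,t)\le LM.
\end{equation}

\subsection{An upper bound for \(\nabla v\)}
We first use the monotonicity of \(V\) to bound the drift.

\begin{lem}\label{lem_grad}
With \(C_1:=n-2+R^{2-n}L\), we have
\[
\partial_sv(s,t)\le M\left(\frac{n-2}{s}+\frac{C_1}{R}\right)\quad\text{for all }(s,t)\in(0,R]\times(0,T_{max}).
\]
\end{lem}
\begin{proof}
Since
\[
M\ge\int_s^R\sigma^{1-n}V(\sigma,t)\,d\sigma\ge\frac{s^{2-n}-R^{2-n}}{n-2}\,V(s,t),
\]
we have
\begin{equation}\label{grad1}
s\,\partial_sv\le(n-2)M+R^{2-n}V.
\end{equation}
As \(V\le LM\), this gives \(s\,\partial_sv\le C_1M\). Therefore \(R^{2-n}V=(s/R)^{n-2}s\,\partial_sv\le C_1Ms/R\), and we insert this into \eqref{grad1}.
\end{proof}

\subsection{On the mass in an annulus}
For \(0\le r\le s\le R\), let
\[
\rho=\rho(r,s):=(s^n-r^n)^{1/n}\in[0,s],
\]
so that \(B_\rho\) has the same volume as \(B_s\setminus B_r\). In the following lemma, which is the main step, the mass of \(u\) in \(B_s\setminus B_r\) is compared with the mass of a stationary profile \(z\) in \(B_\rho\).

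\begin{lem}\label{lem_annulus}
Let \(T\in(0,T_{max})\), and let \(b\in C([0,R])\) be a nonnegative function such that
\begin{equation}\label{hyp_b}
V(s,t)-V(r,t)\le s^{n-1}b(\rho)\quad\text{for }0\le r<s\le R,\ 0<t\le T.
\end{equation}
If \(z\in C^1([0,R])\) satisfies \(z\ge\norm{u_0}_\infty\) and \(D(z)z'=-bz\), then \(u\le z(0)\) in \([0,R]\times[0,T]\).
\end{lem}
\begin{proof}
Note that \(z'\le0\). For \(\epsilon>0\), consider the continuous function
\[
Y(r,s,t):=U(s,t)-U(r,t)-\int_0^{\rho(r,s)}\sigma^{n-1}z(\sigma)\,d\sigma-\epsilon t
\]
on the compact set \(\{0\le r\le s\le R,\ 0\le t\le T\}\). It is nonpositive when \(r=s\). It is also nonpositive when \(t=0\), because \(U(s,0)-U(r,0)\le\norm{u_0}_\infty\rho^n/n\). For \(r<s\), we have
\begin{equation}\label{dY}
\partial_sY=s^{n-1}\big(u(s,t)-z(\rho)\big),\qquad
\partial_rY=r^{n-1}\big(z(\rho)-u(r,t)\big).
\end{equation}

Suppose that \(Y\) has a positive maximum, attained at \((r,s,t)\). Then \(r<s\), \(t>0\), and \(\partial_tY\ge0\) at this point. We claim that
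\begin{equation}\label{claim}
\partial_tU(s,t)\le z(\rho)V(r,t)\le\partial_tU(r,t).
\end{equation}

If \(s=R\), the first inequality holds because \(\partial_tU(R,t)=0\). If \(s<R\), then \(\partial_sY=0\) and \(\partial_s^2Y\le0\), which by \eqref{dY} means that
\[
u(s,t)=z(\rho),\qquad \partial_su(s,t)\le(s/\rho)^{n-1}z'(\rho)\le z'(\rho).
\]
Thus \eqref{eqn_U}, the equation for \(z\), and \eqref{hyp_b} yield
\[
\partial_tU(s,t)\le z(\rho)\big(V(s,t)-s^{n-1}b(\rho)\big)\le z(\rho)V(r,t).
\]

If \(r=0\), both sides of the second inequality in \eqref{claim} vanish. If \(r>0\), then \(\partial_rY=0\) and \(\partial_r^2Y\le0\), that is,
\[
u(r,t)=z(\rho),\qquad (\partial_su)(r,t)\ge-(r/\rho)^{n-1}z'(\rho)\ge0,
\]
and the second inequality follows from \eqref{eqn_U}.

Now \eqref{claim} gives \(\partial_tY\le-\epsilon\), a contradiction. Hence \(Y\le0\), and letting \(\epsilon\to0\) we obtain
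\[
U(s,t)-U(r,t)\le z(0)\,\frac{s^n-r^n}{n}\quad\text{for }0\le r<s\le R,\ 0\le t\le T.
\]
So the mean of \(u(\cdot,t)\) over every annulus is at most \(z(0)\). Since \(u\) is radial and continuous, the lemma follows.
\end{proof}

The equation for \(z\) is solved by means of the increasing function
\[
H(\xi):=\int_{\norm{u_0}_\infty}^{\xi}\frac{D(\zeta)}{\zeta}\,d\zeta,\qquad\xi\ge\norm{u_0}_\infty.
\]
This leads to an inequality in which the maximum of \(u\) is the only unknown.

\begin{lem}\label{lem_max}
Let \(T\in(0,T_{max})\) and \(A:=\max_{[0,R]\times[0,T]}u\). Then
\begin{equation}\label{key}
H(A)\le\int_0^RM\min\left\{\frac{A\sigma}{n},\ \frac{n-2}{\sigma}+\frac{C_1}{R}\right\}d\sigma.
\end{equation}
\end{lem}
\begin{proof}
Let \(b(\sigma)\) be the integrand, extended continuously by \(b(0)=0\). Since \(\rho\le s\), we see from \eqref{eqn_V} that
\[
V(s,t)-V(r,t)\le\frac{MA\rho^n}{n}\le s^{n-1}M\,\frac{A\rho}{n},
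\]
and from Lemma~\ref{lem_grad} that
\[
V(s,t)-V(r,t)\le s^{n-1}\partial_sv(s,t)\le s^{n-1}M\left(\frac{n-2}{\rho}+\frac{C_1}{R}\right).
\]
Thus \eqref{hyp_b} holds. If \eqref{key} were false, then \(z(\sigma):=H^{-1}\big(\int_\sigma^Rb\big)\) would define a \(C^1\) function on \([0,R]\) with values in \([\norm{u_0}_\infty,A)\) and with \(D(z)z'=-bz\). Lemma~\ref{lem_annulus} would then give \(A\le z(0)<A\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
It remains to compare the growth of the two sides of \eqref{key} in \(A\).

\begin{proof}[Proof of Theorem~\ref{thm1}]
By \eqref{assume_D1}, there are \(k>\frac{(n-2)M}{2}\) and \(C_2>0\) such that \(H(\xi)\ge k\ln\xi-C_2\) for all \(\xi\ge\norm{u_0}_\infty\). Let \(T\) and \(A\) be as in Lemma~\ref{lem_max}. If \(A>R^{-2}\), we split the integral in \eqref{key} at \(\sigma=A^{-1/2}\) and find
\[
k\ln A-C_2\le\frac{M}{2n}+\frac{(n-2)M}{2}\ln(R^2A)+C_1M.
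\]
By the choice of \(k\), this bounds \(A\) independently of \(T\). Hence \(u\) is bounded in \(\Omega\times(0,T_{max})\), and \(T_{max}=\infty\) by Proposition~\ref{prop_local}.

Finally, if \(D(\xi)\ge k_D(1+\xi)^{m-1}\), the left-hand side of \eqref{assume_D1} is infinite for \(m>1\) and at least \(k_D\) for \(m=1\). This proves the last assertion.
\end{proof}

\section{Global boundedness for small \(M\)}\label{sec3}
Here only the first entry of the minimum in \eqref{key} is needed.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put
\[
A_0:=2\norm{u_0}_\infty,\qquad M_*:=\frac{nH(A_0)}{A_0R^2}>0,
\]
and let \(M\le M_*\). If \(\norm{u(\cdot,t)}_\infty\) reached the value \(A_0\) at a first time \(T\in(0,T_{max})\), then Lemma~\ref{lem_max} would give
\[
H(A_0)\le\frac{MA_0R^2}{2n}\le\frac12H(A_0),
\]
which is impossible. Thus \(u<A_0\) throughout, and \(T_{max}=\infty\) by Proposition~\ref{prop_local}.
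\end{proof}

\section{Blow-up for \(0<m<\frac2n\) and large \(M\)}\label{sec4}
We show that, in the evolution of a suitable moment of \(U\), the chemotactic term is at least proportional to \(M\), while the diffusive term is bounded below independently of \(M\).

\subsection{A lower bound for the chemotactic term}
The following estimate uses only the elliptic equation and the value of the mass.

\begin{lem}\label{lem_drift}
For each \(a\in(0,2)\) there is \(C_3=C_3(n,R,a,L)>0\) such that
\[
I(t):=\int_0^Rs^a\,u\,\partial_sv\,ds\ge C_3M\quad\text{for all }t\in(0,T_{max}).
\]
\end{lem}
\begin{proof}
By \eqref{eqn_V} and \eqref{basic},
\[
u\,\partial_sv=\frac{s^{2-2n}\,\partial_s(V^2)}{2v}\ge\frac{s^{2-2n}\,\partial_s(V^2)}{2M}\ge0.
\]
Since \(a+2-2n<0\), it follows that for every \(r\in(0,R]\),
\[
2MI(t)\ge r^{a+2-2n}\int_0^r\partial_s(V^2)\,ds=r^{a+2-2n}V^2(r,t).
\]
In other words, \(\partial_sv(s,t)\le\sqrt{2MI(t)}\,s^{-a/2}\) for all \(s\in(0,R]\). Moreover, \(v(0,t)\le R^{n-1}\partial_sv(R,t)/L\) by \eqref{basic}. Consequently,
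\[
M=v(0,t)+\int_0^R\partial_sv\,ds\le\sqrt{2MI(t)}\,R^{1-a/2}\left(\frac{R^{n-2}}{L}+\frac{2}{2-a}\right),
\]
and squaring proves the lemma.
\end{proof}

\subsection{Linear growth of a moment of \(U\)}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Since \(nm<2\), we can fix \(a\) with \(\max\{1,nm\}<a<2\). Let
\[
\phi(t):=\int_0^Rs^{a+1-n}U(s,t)\,ds.
\]
We have \(0\le U\le\norm{u(\cdot,t)}_\infty s^n/n\) and \(|\partial_tU|\le\norm{\partial_tu(\cdot,t)}_\infty s^n/n\), so \(\phi\) belongs to \(C([0,T_{max}))\cap C^1((0,T_{max}))\) and may be differentiated under the integral sign. By \eqref{assume_D3} and \(m<1\), the function \(\tilde D(\xi):=\int_0^\xi D(\zeta)\,d\zeta\) satisfies \(0\le\tilde D(\xi)\le K_D\xi^m/m\). Hence \eqref{eqn_U} and an integration by parts, in which the boundary term is nonnegative, give
\[
\phi'(t)=I(t)+\int_0^Rs^a\,\partial_s\big(\tilde D(u)\big)\,ds\ge I(t)-\frac{aK_D}{m}\int_0^Rs^{a-1}u^m\,ds.
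\]
By H\"older's inequality and \(U(R,t)=L\),
\[
\int_0^Rs^{a-1}u^m\,ds\le L^m\left(\int_0^Rs^{\frac{a-nm}{1-m}-1}\,ds\right)^{1-m},
\]
and the last integral is finite because \(a>nm\). With Lemma~\ref{lem_drift}, we arrive at
\[
\phi'(t)\ge C_3M-C_4L^m,\qquad C_4=C_4(n,R,m,K_D,a).
\]

Let \(M\ge M^*:=(1+C_4L^m)/C_3\). Then \(\phi'\ge1\), and so
\[
t\le\phi(t)\le\frac{R^{a+2}}{n(a+2)}\norm{u(\cdot,t)}_\infty\quad\text{for all }t\in(0,T_{max}).
\]
If \(T_{max}=\infty\), this shows that \(\norm{u(\cdot,t)}_\infty\to\infty\) as \(t\to T_{max}\). If \(T_{max}<\infty\), the same conclusion is part of Proposition~\ref{prop_local}. Finally, when \(n=3\), the inequalities \(U\le L\) and \(a>1\) yield
\[
t\le\phi(t)\le L\int_0^Rs^{a-2}\,ds=\frac{LR^{a-1}}{a-1}\quad\text{for all }t\in(0,T_{max}),
\]
so \(T_{max}\) is finite.
\end{proof}

\end{document}
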